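\documentclass[12pt]{amsart}

\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}

\allowdisplaybreaks[4]

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cH}{\mathcal H}
\newcommand{\cT}{\mathcal T}
\newcommand{\cE}{\mathcal E}
\newcommand{\cQ}{\mathcal Q}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator*{\avg}{avg}
\DeclareMathOperator{\id}{id}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\numberwithin{equation}{section}

\begin{document}

\title{Multiplicity free subfactors of infinite index}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the standard invariants of inclusions $N\subset M$ of II$_1$ factors for which the tensor powers of $L^2(M)\ominus L^2(N)$ split into pairwise non-isomorphic irreducible bimodules. Such inclusions have infinite index and are not discrete. The invariant is encoded by a sequence of sets with restriction maps and an involution, subject to one amalgamation axiom. We prove that every such sequence is realized by a maximal subfactor of the hyperfinite II$_1$ factor. The main step is a finite dimensional commuting square through which the compression of an arbitrary operator is close to a function of prescribed labels. As consequences, every finite degree of supertransitivity occurs at infinite index, and the growth rates of the higher relative commutants in this class form exactly the set $\{4\}\cup[3+2\sqrt2,\infty]$.
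\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{section: introduction}

Let $N\subsetneq M$ be II$_1$ factors with separable preduals and let $K=L^2(M)\ominus L^2(N)$. Write $K^n$ for the $n$-th tensor power of $K$ over $N$, with $K^0=L^2(N)$. We call $N\subset M$ \textit{multiplicity free} if $\bigoplus_{n\geq0}K^n$ is a direct sum of pairwise non-isomorphic irreducible $N$-bimodules. This forces the Jones index \cite{jones} to be infinite.

In finite index, it is known exactly which standard invariants come from subfactors. Popa realized the Temperley--Lieb invariant at every index above $4$ \cite{popa_markov} and then proved a general reconstruction theorem \cite{popa_axiom}. His factors are not hyperfinite, and hyperfinite realization is a separate problem; see \cite{kitamura, halfline} for recent progress. In infinite index, there are reconstruction theorems for irreducible inclusions of depth two \cite{herman_ocneanu, enock_nest} and for irreducible extremal discrete inclusions \cite{cjones_penneys}. In a discrete inclusion, $L^2(M)$ is a sum of bimodules of finite index, and the multiplication of $M$ is recorded by an algebra object.

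Much less is known for general inclusions. Burns \cite{burns} and Penneys \cite{penneys} developed a planar calculus for them, and Penneys asked what the standard invariant should be \cite[Question 1.1]{penneys}. He also showed that the higher relative commutants can all be finite dimensional, using a point stabilizer in $S_\infty$. V.~Jones and Penneys \cite{jones_penneys} proved that the higher relative commutants always contain the GICAR algebras. They found a bimodule for which there is nothing else, and left open whether a subfactor can have this property. The difficulty is that $L^2(N)\oplus K$ has to carry a multiplication, although this multiplication need not be a bounded bimodule map. It is therefore unclear which fusion rules it permits.

We settle this realization problem for multiplicity free inclusions. An \textit{interval system} $X$ consists of non-empty countable sets $X_n$ $(n\geq0)$, with $X_0$ a point, maps $\alpha,\beta:X_n\to X_{n-1}$ $(n\geq1)$ and involutions $x\mapsto\bar x$ of $X_n$, such that:
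\begin{enumerate}
\item[(I1)] $\alpha\beta=\beta\alpha$ and $\overline{\alpha x}=\beta\bar x$;
\item[(I2)] if $n\geq2$ and $y,y'\in X_{n-1}$ satisfy $\beta y=\alpha y'$, then some $x\in X_n$ has $\alpha x=y$ and $\beta x=y'$.
\end{enumerate}
One should think of $x\in X_n$ as a decoration of the interval $[1,n]$. Then $\alpha$ deletes the last point, $\beta$ deletes the first point, and the bar reflects the interval. Iterating $\alpha$ and $\beta$ defines the restriction $x|_I\in X_{|I|}$ to any subinterval $I$.

\begin{theorem}[Theorem \ref{thm: necessity}, Theorem \ref{thm: realization}]\label{main thm}
For a multiplicity free inclusion $N\subset M$, the irreducible summands $K_x$ of the bimodules $K^n$ are indexed by an interval system $X$, with
\begin{equation}\label{eq: fusion}
\overline{K_x}\cong K_{\bar x},\qquad
K_y\otimes_NK_{y'}=\bigoplus\big\{K_x:\ x\in X_{m+n},\ x|_{[1,m]}=y,\ x|_{[m+1,m+n]}=y'\big\}
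\end{equation}
for $y\in X_m$ and $y'\in X_n$. This system determines both towers of higher relative commutants.

Conversely, every interval system arises in this way from an inclusion of hyperfinite II$_1$ factors in which $N$ is a maximal von Neumann subalgebra of $M$.
\end{theorem}

Thus, in the multiplicity free case, the multiplication of $M$ imposes no condition beyond (I1) and (I2), and neither does hyperfiniteness. The system with $|X_n|=1$ for all $n$ is the case asked about in \cite{jones_penneys}. Other systems give subfactors that have the GICAR invariant up to any prescribed level and no further (Corollary \ref{cor: supertransitivity}). They also give a continuum of growth rates for the higher relative commutants, separated from the smallest rate by a gap (Corollary \ref{cor: growth}).

The usual sources of examples do not help here. A discrete inclusion is never multiplicity free. Neither is an inclusion of crossed products by a group and a subgroup, since $u_g\in K$ and $u_g\otimes u_g^*\otimes u_g\in K^3$ generate isomorphic bimodules.

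Here is the plan of the construction. We obtain $N\subset M$ as the limit of commuting squares formed by inclusions $N_k\subset N_k\otimes\C[F_k]$, where $N_k$ is a matrix algebra and $F_k$ is a finite abelian group. Reduced words in $F_k$ are labelled by elements of $X$. The compressions $T_k$ of a bimodule map $T:K^m\to K^n$ obey two constraints:

(1) $T_k$ commutes with both actions of $N_k$, so it is a scalar matrix indexed by words in $F_k$.

(2) $T_k=\Theta_n^*(1\otimes T_{k+1})\Theta_m$, where $\Theta_m$ and $\Theta_n$ are isometries determined by the next embedding.

We choose the embeddings so that, whatever $T_{k+1}$ is, the right hand side of (2) is close to a diagonal matrix whose entries depend only on the labels. This takes two ingredients.

First, each element of $F_k$ is spread over many copies of $F_k$ inside a finite quotient of their free product. The matrix part of the embedding then remembers the whole word, which removes the off-diagonal entries. Embeddings that move information into the matrix part in this way are familiar from Goodearl's inductive limits \cite{goodearl}.

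Second, we label the next stage at random and average over all label preserving ways of placing the present stage inside it. This makes diagonal entries with the same label nearly equal. The estimate is a second moment count of extensions, as in the theory of random graphs \cite{spencer}.

The labels are preserved only up to summable errors. Summable errors are also allowed, for a different purpose, in \cite{halfline}. Maximal subfactors of infinite index in the hyperfinite factor were constructed in \cite{js, jiang_max}. To prove maximality we use the technique of \cite{jiang_max, jiang_haagerup}: bimodularity reduces the conditional expectation onto an intermediate algebra to a family of scalars, and products then determine them.

We do not treat invariants with multiplicities. It would be interesting to know which of those can be realized.\\

\paragraph*{\textbf{Organization of the paper:}} Section \ref{section: preliminaries} collects facts on tensor powers and introduces labellings. In Section \ref{section: necessity} we attach an interval system to a multiplicity free inclusion and compute the higher relative commutants. The converse is proved in Section \ref{section: realization}. Subsection \ref{subsection: one step} constructs one commuting square, subsection \ref{subsection: limit} passes to the limit, and subsection \ref{subsection: corollaries} proves the two corollaries. The appendix contains the lemma on random labellings.\\

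\paragraph*{\textbf{Notations:}}
\begin{itemize}
\item $\tau$ denotes the normalized trace and $E_P$ the trace preserving conditional expectation onto $P$. We write $H=L^2(M)$ and $H^n=H^{\otimes_Nn}$.
\item Without subscripts, $\Hom$ and $\End$ refer to bounded $N$-bimodule maps.
\item $\avg$ denotes the average over a finite set.
\end{itemize}

\section{Preliminaries}\label{section: preliminaries}

\subsection{Tensor powers and the Jones tower}
We refer to \cite{burns, penneys} for the following facts. For $n\geq1$, the space $H^n$ is the closed span of the vectors $\xi_1\otimes\cdots\otimes\xi_n$ with $\xi_i\in M$, and
\begin{equation}\label{eq: inner product}
\langle\xi_1\otimes\cdots\otimes\xi_n,\eta_1\otimes\cdots\otimes\eta_n\rangle
=\tau\big(\eta_n^*E_N(\eta_{n-1}^*\cdots E_N(\eta_1^*\xi_1)\cdots\xi_{n-1})\xi_n\big).
\end{equation}
The subspace $K^n$ is spanned by those with $E_N(\xi_i)=0$ for all $i$. It is non-zero because $N$ is a factor. The formula $J(\xi_1\otimes\cdots\otimes\xi_n)=\xi_n^*\otimes\cdots\otimes\xi_1^*$ defines an antiunitary involution of $K^n$ which exchanges the two actions of $N$.

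Each $\xi\in M$ with $E_N(\xi)=0$ gives bounded operators $L_\xi,R_\xi:K^n\to K^{n+1}$, namely $L_\xi\zeta=\xi\otimes\zeta$ and $R_\xi\zeta=\zeta\otimes\xi$. On $K^n$ with $n\geq1$ we have $L_\xi^*R_\eta=R_\eta L_\xi^*$.

Let $N=M_0\subset M=M_1\subset M_2\subset\cdots$ be the Jones tower. For $n\geq1$, the algebras $M_{2n}$ and $M_{2n-1}$ are the commutants on $H^n$ of the right actions of $N$ and $M$ respectively. In particular,
\[\cQ_n:=N'\cap M_{2n}=\End(H^n).\]
Since $H=L^2(N)\oplus K$, the bimodule $H^n$ is the sum of $\binom nj$ copies of $K^j$ for $0\leq j\leq n$. Hence $\cQ_n$ contains $\bigoplus_{j=0}^nM_{\binom nj}(\C)$, the $n$-th \textit{GICAR algebra} \cite{jones_penneys}.

A non-zero $N$-central vector generates a copy of $L^2(N)$. So $\Hom(K^0,K)=0$ implies $N'\cap M=\C$. If the index is finite, then $K^2\cong K\otimes_N\overline K$ contains $K^0$. Thus a multiplicity free inclusion is irreducible and has infinite index.

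\subsection{Words, tracks and labellings}
Fix an interval system $X$. We will label two kinds of sequences.

Let $F$ be a non-trivial finite abelian group of odd order. A \textit{word} in $F$ is a sequence $f=(f_1,\dots,f_n)$ of non-zero elements. Its \textit{reverse} is $\bar f=(-f_n,\dots,-f_1)$. It is \textit{reduced} if $f_{i+1}\neq-f_i$ for all $i$.

Let $S$ be a finite set. A \textit{track} of length $n\geq1$ in $S$ is a sequence of pairs $((s_1,s_1'),\dots,(s_n,s_n'))$ whose $2n$ entries are distinct elements of $S$. Its \textit{reverse} is $((s_n',s_n),\dots,(s_1',s_1))$.

No track and no non-empty reduced word equals its own reverse. For a word or track $w$, let $w|_I$ be its restriction to an interval $I$ of indices. A family of tracks, or of non-empty reduced words, is \textit{closed} if it is stable under reversal and under restriction to non-empty intervals. A \textit{labelling} of a closed family assigns to each member $w$ of length $n$ an element $c(w)\in X_n$, in such a way that
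\[c(w|_I)=c(w)|_I\quad\text{and}\quad c(\bar w)=\overline{c(w)}.\]
The empty sequence is always labelled by the point of $X_0$.

\begin{lemma}\label{lem: extension}
A labelling of a closed family extends to all reduced words in $F$, respectively to all tracks in $S$.
\end{lemma}
\begin{proof}
We argue by induction on the length $n$. Let $\{w,\bar w\}$ be a pair of length $n$ without labels. If $n=1$, take any $x\in X_1$. If $n\geq2$, the labels $y$ of $w|_{[1,n-1]}$ and $y'$ of $w|_{[2,n]}$ satisfy $\beta y=\alpha y'$, and we take $x$ as in (I2). Put $c(w)=x$ and $c(\bar w)=\bar x$. By (I1), both are compatible with restriction.
\end{proof}

A \textit{labelled group} $(F,c)$ is a group $F$ as above with a labelling $c$ of all its reduced words.

\section{Complete description of the standard invariant: necessity}\label{section: necessity}

In this section $N\subset M$ is multiplicity free. Let $(p_x)_{x\in X_n}$ be the minimal projections of $\End(K^n)$ and put $K_x=p_xK^n$. Then $X_n$ is countable and non-empty, $X_0$ is a point, and $\End(K^n)=\ell^\infty(X_n)$.

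\begin{theorem}\label{thm: necessity}
The relations
\[p_x\leq p_{\alpha x}\otimes1,\qquad p_x\leq1\otimes p_{\beta x},\qquad Jp_xJ=p_{\bar x}\]
define an interval system $X$, and \eqref{eq: fusion} holds. Moreover, for all $n\geq0$,
\begin{equation}\label{eq: Qn}
N'\cap M_{2n}=\cQ_n\cong\bigoplus_{j=0}^nM_{\binom nj}(\C)\otimes\ell^\infty(X_j),
\end{equation}
\[N'\cap M_{2n+1}=\cQ_n\otimes1,\qquad M'\cap M_{2n+2}=1\otimes\cQ_n,\qquad M'\cap M_{2n+3}=1\otimes\cQ_n\otimes1.\]
\end{theorem}

The inclusions between these algebras are given by tensoring with identity maps, so they too are determined by $X$. The only central vectors in $H^n$ are the multiples of $1\otimes\cdots\otimes1$.

\begin{proof}
\textbf{Step 1}: axiom (I1) and the fusion rules.

The projections $p_y\otimes1$, $y\in X_{n-1}$, form a partition of unity in $\ell^\infty(X_n)$. So $\alpha$ is well defined, and likewise $\beta$. Both $\alpha\beta x$ and $\beta\alpha x$ are the unique $w$ with $p_x\leq1\otimes p_w\otimes1$. The identity $J(t\otimes1)J=1\otimes JtJ$ gives $\overline{\alpha x}=\beta\bar x$. Finally, \eqref{eq: fusion} follows from $JK_x=K_{\bar x}$ and $p_y\otimes p_{y'}=(p_y\otimes1)(1\otimes p_{y'})$.

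\textbf{Step 2}: axiom (I2).

Let $y,y'\in X_{n-1}$ satisfy $\beta y=\alpha y'=:w$. Since $K_y\subset K\otimes_NK_w$, each $L_\xi^*$ maps $K_y$ into $K_w$. The closed span of the spaces $L_\xi^*K_y$ is non-zero, because the ranges of the $L_\xi$ span $K^{n-1}$. It is a sub-bimodule, because $L_\xi^*$ is right modular and $aL_\xi^*=L_{\xi a^*}^*$ for $a\in N$. So it equals $K_w$. In the same way, the spaces $R_\eta^*K_{y'}$ span $K_w$.

Hence there are $\xi,\eta$ and vectors $\zeta\in K_y$, $\zeta'\in K_{y'}$ such that
\[0\neq\langle L_\xi^*\zeta,R_\eta^*\zeta'\rangle=\langle L_\xi^*R_\eta\zeta,\zeta'\rangle=\langle\zeta\otimes\eta,\xi\otimes\zeta'\rangle.\]
Therefore $(p_y\otimes1)(1\otimes p_{y'})\neq0$. Any $p_x$ below this projection has $\alpha x=y$ and $\beta x=y'$.

\textbf{Step 3}: the higher relative commutants.

Formula \eqref{eq: Qn} follows from the decomposition of $H^n$. Next, let $T:K^i\otimes_NH\to K^j\otimes_NH$ be an $N$-$M$ bimodule map. It is determined by its restriction to $K^i\otimes_NL^2(N)$, which is an $N$-bimodule map $K^i\to K^j\oplus K^{j+1}$. If $i\leq j$, the second component vanishes. So $T=t\otimes1$ with $t\in\Hom(K^i,K^j)$. Taking adjoints gives the same conclusion for $i\geq j$. Thus $\End_{N\text{-}M}(H^{n+1})=\cQ_n\otimes1$. The $M$-$N$ case is symmetric.

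An $M$-$M$ bimodule map $H\otimes_NK^i\otimes_NH\to H\otimes_NK^j\otimes_NH$ is likewise determined by an $N$-bimodule map $K^i\to K^j\oplus K^{j+1}\oplus K^{j+1}\oplus K^{j+2}$. The same argument shows that it has the form $1\otimes t\otimes1$.
\end{proof}

\section{Complete description of the standard invariant: realization}\label{section: realization}

We now prove the converse.

\begin{theorem}\label{thm: realization}
For every interval system $X$, there is a multiplicity free inclusion $N\subset M$ of hyperfinite II$_1$ factors whose interval system is isomorphic to $X$, and such that $N$ is a maximal von Neumann subalgebra of $M$.
\end{theorem}

The following corollaries are proved in subsection \ref{subsection: corollaries}.

\begin{corollary}\label{cor: supertransitivity}
For every $k\in\{1,2,\dots,\infty\}$, the hyperfinite II$_1$ factor has a subfactor of infinite index with finite dimensional higher relative commutants, for which $\cQ_n$ is the $n$-th GICAR algebra if and only if $n\leq k$.
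\end{corollary}

\begin{corollary}\label{cor: growth}
For a multiplicity free inclusion with finite dimensional higher relative commutants, the limit $\gamma=\lim_n(\dim\cQ_n)^{1/n}$ exists and belongs to
\[\{4\}\cup[3+2\sqrt2,\infty].\]
Every value in this set is attained by a maximal subfactor of the hyperfinite II$_1$ factor.
\end{corollary}

\subsection{One commuting square}\label{subsection: one step}

Fix an interval system $X$ and let $(F,c)$ be a labelled group. Denote by $u_f$ the canonical unitaries of $\C[F]$. Let
\[\cH_n(F)=(L^2(\C[F])\ominus\C)^{\otimes n}.\]
It has the orthonormal basis $e_f=u_{f_1}\otimes\cdots\otimes u_{f_n}$, indexed by the words of length $n$. In particular $\cH_0(F)=\C e_\emptyset$. For $\varphi\in\ell^\infty(X_n)$, define a diagonal operator on $\cH_n(F)$ by
\[D_c(\varphi)e_f=\begin{cases}\varphi(c(f))\,e_f&\text{if $f$ is reduced},\\0&\text{otherwise}.\end{cases}\]
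Thus $D_c(1)$ is the projection onto the span of the reduced words.

Let $Q$ be a matrix algebra and $\theta:\C[F]\to Q\otimes\C[F']$ a unital $*$-homomorphism. Call $\theta$ \textit{admissible} if $(\id\otimes\tau)\theta(u_f)=0$ for all $f\neq0$. In that case $\theta$ preserves the trace, and $\theta(u_f)=\sum_{h\neq0}q_{f,h}\otimes u_h$ for $f\neq0$. Define $\Theta_n:\cH_n(F)\to L^2(Q)\otimes\cH_n(F')$ by
\begin{equation}\label{eq: def of Theta}
\Theta_ne_f=\sum_hq_{f_1,h_1}\cdots q_{f_n,h_n}\otimes e_h,
\end{equation}
where $h$ runs over the words of length $n$ in $F'$. In particular $\Theta_0e_\emptyset=1\otimes e_\emptyset$.

\begin{proposition}\label{prop: one step}
Let $(F,c)$ be a labelled group, $\epsilon>0$, $n_0\geq1$, and let $Y\subset\bigsqcup_{n\geq1}X_n$ be finite. There are a labelled group $(F',c')$, a matrix algebra $Q\neq\C$ and an admissible $\theta:\C[F]\to Q\otimes\C[F']$ such that, for all $0\leq m,n\leq n_0$:
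\begin{enumerate}[(i)]
\item $\|(1\otimes(1-D_{c'}(1)))\Theta_n\|\leq\epsilon$.
\item $\|(1\otimes D_{c'}(\varphi))\Theta_nD_c(1)-\Theta_nD_c(\varphi)\|\leq\epsilon$ whenever $\|\varphi\|_\infty\leq1$.
\item Let $T:\cH_m(F')\to\cH_n(F')$ be any contraction and put
\[\widetilde T=D_c(1)\Theta_n^*(1\otimes T)\Theta_mD_c(1).\]
If $m\neq n$, then $\|\widetilde T\|\leq\epsilon$. If $m=n$, then $\|\widetilde T-D_c(\varphi)\|\leq\epsilon$ for some $\varphi$ with $\|\varphi\|_\infty\leq1$.
\item Every element of $Y$ is a value of $c'$. For all $x,y\in Y\cap X_1$, there are $h,h'\in F'$ with $h,h',h+h'$ non-zero, $c'(h)=c'(h')=x$ and $c'(h+h')=y$.
\end{enumerate}
\end{proposition}

The proof uses the next lemma, which is proved in the appendix. Call a closed family $\cT$ of tracks \textit{sparse} if the following holds: whenever $\pi,\rho\in\cT$ and all entries of $\rho$ are entries of $\pi$, the track $\rho$ is a restriction of $\pi$ or of $\bar\pi$. An injection $z:S\to\Omega$ sends a track $\pi$ in $S$ to a track $z\pi$ in $\Omega$.

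\begin{lemma}\label{lem: random}
Let $c$ be a labelling of a sparse family $\cT$ of tracks in a finite set $S$, and let $\delta>0$. There are a finite set $\Omega$ and a labelling $c'$ of all tracks in $\Omega$ with the following properties. The set
\[Z=\{z:S\to\Omega\text{ injective}:\ c'(z\pi)=c(\pi)\text{ for all }\pi\in\cT\}\]
is non-empty. If $z$ is uniformly distributed in $Z$, then for each $\pi\in\cT$ the law of $z\pi$ is within $\delta$, in $\ell^1$-norm, of the uniform law on $\{\omega:c'(\omega)=c(\pi)\}$.
\end{lemma}

\begin{proof}[Proof of Proposition \ref{prop: one step}]
Put $\delta=\epsilon/(4|F|^{n_0})$. Fix an odd integer $d\geq3$ with $n_0/d\leq\delta^2$, and let $A=\{1,\dots,d\}$. Call $a\in A^n$ \textit{alternating} if $a_i\neq a_{i+1}$ for all $i$.

\textbf{Step 1}: a sparse family of tracks.

The free product $F^{(1)}*\cdots*F^{(d)}$ of $d$ copies of $F$ is residually finite \cite{gruenberg}. Choose a finite quotient $G$ in which every element of syllable length between $1$ and $2n_0$ has non-trivial image. Write $f^{(a)}\in G$ for the image of $f\in F$ in the $a$-th copy. For $a\in A^n$ and a word $f$ of length $n$, put
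\[w(a,f)=f_1^{(a_1)}\cdots f_n^{(a_n)}\in G.\]
By the choice of $G$,
\begin{equation}\label{eq: girth}
(a,f)\mapsto w(a,f)\ \text{ is injective on pairs of length $0\leq n\leq n_0$ with $a$ alternating.}
\end{equation}
For $g\in G$, put $g_i=gf_1^{(a_1)}\cdots f_i^{(a_i)}$ and consider the sequence of pairs in $G\times A$
\[\pi(g,a,f)=\Big(\big((g_{i-1},a_i),(g_i,a_i)\big)\Big)_{1\leq i\leq n}.\]
Suppose that $a$ is alternating and $1\leq n\leq n_0$. Then $g_0,\dots,g_n$ are distinct by \eqref{eq: girth}, so $\pi(g,a,f)$ is a track. It determines $g$, $a$ and $f$.

Let $\cT_0$ be the family of those tracks for which $f$ is also reduced. It is closed, since the reverse of $\pi(g,a,f)$ is $\pi(g_n,(a_n,\dots,a_1),\bar f)$. Label it by $c(\pi(g,a,f))=c(f)$.

\textbf{Claim}: $\cT_0$ is sparse.
\begin{proof}[Proof of the Claim]
Let $\rho\in\cT_0$ have all its entries among those of $\pi=\pi(g,a,f)$. Each pair of $\rho$ has the form $((g_s,b),(g_t,b))$, where $g_s^{-1}g_t$ is a non-trivial element of the $b$-th copy of $F$. By \eqref{eq: girth}, $|s-t|=1$ and $b=a_{\max(s,t)}$. So the $G$-coordinates of $\rho$ walk along $g_0,\dots,g_n$ in unit steps. Consecutive pairs of $\rho$ have different $A$-coordinates, so this walk never turns back. Hence $\rho$ is a restriction of $\pi$ or of $\bar\pi$.
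\end{proof}

To obtain (iv), we add some tracks on new points. For each $x\in Y\cap X_n$, take $2n$ new points and one track on them with label $x$. For each $x,y\in Y\cap X_1$, take three new points $s,s',s''$ and the tracks $(s,s')$, $(s',s'')$, $(s,s'')$ of length one, with labels $x,x,y$. Add the restrictions and reverses of all these tracks, with the induced labels. We get a labelled sparse family $\cT\supset\cT_0$ in a finite set $S\supset G\times A$. Let $\Omega$, $c'$ and $Z$ be given by Lemma \ref{lem: random}.

\textbf{Step 2}: the labelled group $(F',c')$ and the embedding.

Let $F'=\Z/d\Z\times(\Z/3\Z)^\Omega$, and let $(b_i)_{i\in\Omega}$ be the standard basis of the second factor. Put $[i,j]=b_i-b_j$. For $i\neq j$ this element is non-zero and determines the ordered pair $(i,j)$.

Consider the words in $F'$ whose second components are $[i_1,j_1],\dots,[i_n,j_n]$ for some track $\omega=((i_1,j_1),\dots,(i_n,j_n))$ in $\Omega$. They are reduced and form a closed family. Give each of them the label $c'(\omega)$, and extend to all reduced words by Lemma \ref{lem: extension}. Property (iv) holds because $Z\neq\emptyset$ and $[i,j]+[j,k]=[i,k]$.

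Let $(r_a)_{a\in A}$ be the minimal projections of $\C[\Z/d\Z]\subset\C[F']$. Each has trace $1/d$. Let $Q=B(\ell^2(G\times Z))$, and write $E^z_{g,g'}$ for the matrix unit with indices $(g,z)$ and $(g',z)$. Define
\[\theta(u_f)=\sum_{a\in A}\sum_{g\in G}\sum_{z\in Z}E^z_{g,\,gf^{(a)}}\otimes r_a\,u_{[z(g,a),\,z(gf^{(a)},a)]}\qquad(f\in F).\]
The identities $[i,i]=0$, $[j,i]=-[i,j]$ and $[i,j]+[j,k]=[i,k]$ show that $\theta(u_0)=1$, $\theta(u_f)^*=\theta(u_{-f})$ and $\theta(u_f)\theta(u_{f'})=\theta(u_{f+f'})$. If $f\neq0$, every bracket in the sum is non-zero, since $z$ is injective. So $\theta$ is admissible.

\textbf{Step 3}: proof of (i) and (ii).

For $a\in A^n$ and a sequence $\omega$ of pairs $(i_1,j_1),\dots,(i_n,j_n)$ in $\Omega$ with $i_s\neq j_s$ for all $s$, put
\[v(a,\omega)=d^{n/2}\;r_{a_1}u_{[i_1,j_1]}\otimes\cdots\otimes r_{a_n}u_{[i_n,j_n]}\in\cH_n(F').\]
These vectors are orthonormal. If $\omega$ is a track, then $v(a,\omega)$ is a linear combination of reduced words with label $c'(\omega)$. Multiplying the matrix units in \eqref{eq: def of Theta}, we find
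\begin{equation}\label{eq: Theta explicit}
\Theta_ne_f=d^{-n/2}\sum_{a\in A^n}\sum_{g\in G}\sum_{z\in Z}E^z_{g,\,gw(a,f)}\otimes v\big(a,z\pi(g,a,f)\big).
\end{equation}
The summands are pairwise orthogonal and have equal norms, and $\|\Theta_ne_f\|=1$.

Let $\Theta_n^\circ e_f$ be the part of \eqref{eq: Theta explicit} in which $a$ is alternating. The proportion of the other $a$ is at most $n/d$. Hence, for $n\leq n_0$,
\begin{equation}\label{eq: error}
\|(\Theta_n-\Theta_n^\circ)e_f\|\leq\delta,\qquad\|\Theta_n-\Theta_n^\circ\|\leq|F|^{n_0}\delta.
\end{equation}
For alternating $a$, the sequence $z\pi(g,a,f)$ is a track. If $f$ is reduced, this track has label $c(f)$, by the definition of $Z$. So the operators in (i) and (ii) vanish when $\Theta_n$ is replaced by $\Theta_n^\circ$. Now (i) and (ii) follow from \eqref{eq: error}.

\textbf{Step 4}: proof of (iii).

Let $f,f'$ be reduced words of lengths $m,n$, and expand $\langle(1\otimes T)\Theta_m^\circ e_f,\Theta_n^\circ e_{f'}\rangle$. The operator $1\otimes T$ does not affect the matrix units, so a non-zero term requires $w(a,f)=w(a',f')$. By \eqref{eq: girth}, this forces $(a,f)=(a',f')$. The inner product therefore vanishes if $f\neq f'$. If $f=f'$, it equals
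\begin{equation}\label{eq: diagonal}
d^{-n}\sum_{a\text{ alternating}}\ \avg_{g\in G}\ \avg_{z\in Z}\ \big\langle Tv(a,z\pi(g,a,f)),\,v(a,z\pi(g,a,f))\big\rangle.
\end{equation}
When $m=n\geq1$, define
\[\varphi(x)=d^{-n}\sum_{a\text{ alternating}}\ \avg_{\omega:\,c'(\omega)=x}\langle Tv(a,\omega),v(a,\omega)\rangle,\]
with $\varphi(x)=0$ if no track has label $x$. When $m=n=0$, let $\varphi$ be the scalar $T$. Then $\|\varphi\|_\infty\leq1$. By Lemma \ref{lem: random}, the number \eqref{eq: diagonal} is within $\delta$ of $\varphi(c(f))$.

By \eqref{eq: error}, replacing $\Theta^\circ$ by $\Theta$ changes each inner product by at most $2\delta$. So every matrix entry of $\widetilde T$ (if $m\neq n$), or of $\widetilde T-D_c(\varphi)$ (if $m=n$), has modulus at most $3\delta$. These matrices have at most $|F|^{n_0}$ rows and columns. Their norms are therefore at most $\epsilon$.
\end{proof}

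\subsection{The inductive limit}\label{subsection: limit}

\begin{proof}[Proof of Theorem \ref{thm: realization}]
\textbf{Step 1}: construction of the inclusion.

Let $Y_1\subset Y_2\subset\cdots$ be finite sets with union $\bigsqcup_{n\geq1}X_n$. Start with $F_1=\Z/3\Z$ and any labelling $c_1$, which exists by Lemma \ref{lem: extension}. Apply Proposition \ref{prop: one step} to $(F_k,c_k)$ with $\epsilon=2^{-k}$, $n_0=k$ and $Y=Y_k$. This gives $(F_{k+1},c_{k+1})$ and $\theta_k:\C[F_k]\to Q_k\otimes\C[F_{k+1}]$. Put
\[N_1=\C,\qquad N_{k+1}=N_k\otimes Q_k,\qquad B_k=N_k\otimes\C[F_k],\]
and embed $B_k$ in $B_{k+1}$ by $\id\otimes\theta_k$. These embeddings preserve the traces. Let $N\subset M$ be the weak closures of $\bigcup_kN_k\subset\bigcup_kB_k$ in the GNS representation of the trace.

Then $N$ is the hyperfinite II$_1$ factor and $M$ is a hyperfinite tracial von Neumann algebra. Since each $\theta_k$ is admissible, $E_N$ restricts to $\id\otimes\tau$ on $B_k$. In particular $M\neq N$. The bimodules $K^n$ are defined as before; we will see in Step 3 that $M$ is a factor.

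By \eqref{eq: inner product}, the map $b\otimes e_f\mapsto bu_{f_1}\otimes\cdots\otimes u_{f_n}$ identifies
\[K^n_k:=L^2(N_k)\otimes\cH_n(F_k)\]
with an $N_k$-sub-bimodule of $K^n$. Both actions of $N_k$ are on the first leg. Since $Q_k\subset N$ commutes with $\C[F_{k+1}]$, we have $K^n_k\subset K^n_{k+1}$, and this inclusion is $\id\otimes\Theta_n$.

The union of the $K^n_k$ is dense in $K^n$. Indeed, if $\xi\in M$ and $E_N(\xi)=0$, then the elements $E_{B_k}(\xi)$ are bounded, lie in the kernel of $E_N$, and converge to $\xi$ in $\|\cdot\|_2$.

\textbf{Step 2}: the labels define bimodule maps.

For $\varphi\in\ell^\infty(X_n)$, let $\Phi_k(\varphi)$ be the operator on $K^n$ that equals $1\otimes D_{c_k}(\varphi)$ on $K^n_k$ and vanishes on its orthogonal complement. Then $\Phi_k$ is a normal $*$-homomorphism whose range commutes with both actions of $N_k$. Put $P_k=\Phi_k(1)$.

Let $k\geq n$ and $\|\varphi\|_\infty\leq1$. Parts (i) and (ii) of Proposition \ref{prop: one step} give
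\begin{equation}\label{eq: two estimates}
\|(1-P_{k+1})|_{K^n_k}\|\leq2^{-k},\qquad\|(\Phi_{k+1}(\varphi)-\Phi_k(\varphi))P_k\|\leq2^{-k}.
\end{equation}
In particular, $P_k\to1$ strongly. For a unit vector $\xi\in K^n_k$ and $j>k$, split $\xi$ as $P_j\xi+(1-P_j)\xi$. Then \eqref{eq: two estimates} gives
\[\|(\Phi_{j+1}(\varphi)-\Phi_j(\varphi))\xi\|\leq2^{-j}+2^{-(j-1)}=3\cdot2^{-j}.\]
So $\Phi_j(\varphi)$ converges strongly to an operator $\Phi(\varphi)$. Summing the errors, we get
\begin{equation}\label{eq: main estimate}
\|(\Phi(\varphi)-\Phi_k(\varphi))P_k\|\leq2^{2-k}\qquad(k\geq n,\ \|\varphi\|_\infty\leq1).
\end{equation}

It follows that $\Phi:\ell^\infty(X_n)\to\End(K^n)$ is a unital $*$-homomorphism. By \eqref{eq: main estimate}, for each $\xi\in K^n$ the convergence $\Phi_k(\varphi)\xi\to\Phi(\varphi)\xi$ is uniform on the unit ball of $\ell^\infty(X_n)$. Hence $\Phi$ is normal.

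Put $p_x=\Phi(1_{\{x\}})$. If $f$ is a reduced word of length $n\leq k$ in $F_k$ with label $x$, then \eqref{eq: main estimate} gives
\begin{equation}\label{eq: close to Kx}
\|p_x(1\otimes e_f)-1\otimes e_f\|\leq2^{2-k}.
\end{equation}
By (iv), such a word exists for all large $k$. So $p_x\neq0$ for all $x$, and $\Phi$ is injective.

\textbf{Step 3}: there are no other bimodule maps.

Let $T\in\Hom(K^m,K^n)$ be a contraction. Its compression to a map $K^m_k\to K^n_k$ is $N_k$-bimodular. As $N_k$ is a matrix algebra, the compression has the form $1\otimes T_k$ for a contraction $T_k:\cH_m(F_k)\to\cH_n(F_k)$. Compressing in two stages gives
\[T_k=\Theta_n^*(1\otimes T_{k+1})\Theta_m.\]
We apply (iii) for $k\geq m,n$, noting that $P_kTP_k\to T$ strongly.

If $m\neq n$, then $\|P_kTP_k\|\leq2^{-k}$, so $T=0$. If $m=n$, there are $\varphi_k$ in the unit ball of $\ell^\infty(X_n)$ with $\|P_kTP_k-\Phi_k(\varphi_k)\|\leq2^{-k}$. By the uniform convergence in Step 2, $\Phi(\varphi_k)\to T$ strongly. The range of the normal $*$-homomorphism $\Phi$ is weakly closed, so it contains $T$. We have shown that
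\[\Hom(K^m,K^n)=0\ \ (m\neq n),\qquad\End(K^n)=\Phi(\ell^\infty(X_n))\cong\ell^\infty(X_n).\]
In particular $N'\cap M=\C$. So $M$ is the hyperfinite II$_1$ factor, and $N\subset M$ is multiplicity free.

\textbf{Step 4}: the interval system of $N\subset M$ is $X$.

Let $n\geq1$, $\varphi\in\ell^\infty(X_{n-1})$, $\zeta\in K^{n-1}_j$, and let $\eta\in B_j$ satisfy $E_N(\eta)=0$. For $k\geq j$,
\[\Phi_k(\varphi\circ\alpha)(\zeta\otimes\eta)=P_k\big((\Phi_k(\varphi)\zeta)\otimes\eta\big).\]
This is checked on basis words in $F_k$, using $\alpha c_k(f)=c_k(f|_{[1,n-1]})$. As $R_\eta$ is bounded, letting $k\to\infty$ gives $\Phi(\varphi\circ\alpha)=\Phi(\varphi)\otimes1$. Symmetrically, $\Phi(\varphi\circ\beta)=1\otimes\Phi(\varphi)$. Hence $p_x\leq p_{\alpha x}\otimes1$ and $p_x\leq1\otimes p_{\beta x}$.

Finally, $J(b\otimes e_f)=b^*\otimes e_{\bar f}$ on $K^n_k$, and $c_k(\bar f)=\overline{c_k(f)}$. So $Jp_xJ=p_{\bar x}$.

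\textbf{Step 5}: $N$ is maximal in $M$.

Let $N\subset P\subset M$ be a von Neumann subalgebra. The expectation $E_P$ defines an $N$-bimodular projection on $L^2(M)$. By Step 3, it acts as $0$ or $1$ on each $K_x=p_xK$, $x\in X_1$. Suppose that it acts as $1$ on some $K_x$ and as $0$ on some $K_y$.

For large $k$, part (iv) gives $h,h'\in F_k$ with label $x$ such that $h+h'$ has label $y$. By \eqref{eq: close to Kx}, the three numbers
\[\|u_h-E_P(u_h)\|_2,\qquad\|u_{h'}-E_P(u_{h'})\|_2,\qquad\|E_P(u_{h+h'})\|_2\]
are at most $2^{2-k}$. The first two bounds place $u_{h+h'}=u_hu_{h'}$ within $2^{3-k}$ of $E_P(u_h)E_P(u_{h'})\in P$. Thus $\|E_P(u_{h+h'})\|_2\geq1-2^{3-k}$, which contradicts the third bound for large $k$. So $E_P$ acts on $K$ as $0$ or as $1$, that is, $P=N$ or $P=M$.
\end{proof}

\subsection{Supertransitivity and growth}\label{subsection: corollaries}

When all $X_j$ are finite, \eqref{eq: Qn} gives
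\begin{equation}\label{eq: dimension}
\dim\cQ_n=\sum_{j=0}^n\binom nj^2|X_j|.
\end{equation}

\begin{proof}[Proof of Corollary \ref{cor: supertransitivity}]
Let $X_n$ be the set of binary strings of length $\max(n-k,0)$. Let $\alpha$ and $\beta$ delete the last and the first letter, if there is one, and let the bar reverse the string. This is an interval system, and $|X_n|=1$ exactly when $n\leq k$. Apply Theorem \ref{thm: realization} and \eqref{eq: dimension}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor: growth}]
\textbf{Step 1}: existence of the limit and the gap.

Apply Lemma \ref{lem: extension} to the restrictions of a single track. It shows that any compatible choice of labels on some subintervals of $[1,n]$ comes from an element of $X_n$. In particular, $|X_{m+n}|\geq|X_m||X_n|$. By Fekete's lemma, $|X_n|^{1/n}$ converges to $\lambda:=\sup_n|X_n|^{1/n}\in[1,\infty]$. For $t\geq0$,
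\[\frac{(1+\sqrt t)^{2n}}{n+1}\leq\sum_{j=0}^n\binom nj^2t^j\leq(1+\sqrt t)^{2n}.\]
Together with \eqref{eq: dimension}, this gives $\gamma=(1+\sqrt\lambda)^2$.

If every $X_n$ is a point, then $\gamma=4$. Otherwise, let $k$ be least with $|X_k|\geq2$. Any choice of labels on the $n-k+1$ subintervals of length $k$ in $[1,n]$ is compatible, because $X_j$ is a point for $j<k$. So $|X_n|\geq2^{n-k+1}$. Hence $\lambda\geq2$ and $\gamma\geq3+2\sqrt2$.

\textbf{Step 2}: every $\lambda\in[2,\infty]$ occurs.

Let $d_0,d_1,\dots$ be positive integers. Let an element of $X_n$ be a binary string of length $n$ in which, for each $j\geq0$, every occurrence of the block $10^j1$ carries one of $d_j$ colours. Restriction keeps the colours of the blocks that survive, and the bar is reversal. Axiom (I1) is clear. For (I2), a compatible pair determines the string and the colours of all its blocks, except possibly a block that fills the whole string. That block may be coloured arbitrarily.

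Let $a_n$ count the elements of $X_{n+1}$ that begin and end with $1$. Then
\[\sum_{n\geq0}a_nt^n=\Big(1-\sum_{j\geq0}d_jt^{j+1}\Big)^{-1},\qquad a_{n-1}\leq|X_n|\leq1+n(a_0+\dots+a_{n-1}).\]
So $\lim_n|X_n|^{1/n}$ is the reciprocal of the radius of convergence of $\sum_na_nt^n$.

Given $2\leq\lambda<\infty$, take the greedy expansion of $1-\frac1{\lambda-1}\in[0,1)$ in base $\lambda$, and write it as $\sum_{j\geq0}(d_j-1)\lambda^{-j-1}$. Then $\sum_jd_j\lambda^{-j-1}=1$, so the radius of convergence is $1/\lambda$. For $\lambda=\infty$, take $d_j=j!$. Theorem \ref{thm: realization}, applied to these systems and to the one-point system, finishes the proof.
\end{proof}

\appendix
\section{Random labellings: proof of Lemma \ref{lem: random}}

We may assume that $\cT$ is non-empty. Let $\Omega$ be a finite set of size $\nu$. We construct a random labelling of the tracks in $\Omega$ and show that it has the required properties with probability tending to $1$ as $\nu\to\infty$. Implied constants depend only on $S$.

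\textbf{Step 1}: the random labelling.

Fix a strictly positive summable function $\mu$ on $\bigsqcup_nX_n$ with $\mu(\bar x)=\mu(x)$. For $n\geq1$ and $y,y'\in X_{n-1}$, let
\[X(y,y')=\{x\in X_n:\alpha x=y,\ \beta x=y'\}.\]
This set is non-empty if $n=1$. By (I2), it is also non-empty if $n\geq2$ and $\beta y=\alpha y'$.

Choose a representative $\omega$ in each pair $\{\omega,\bar\omega\}$ of tracks in $\Omega$. For each representative $\omega$ of length $n$ and each non-empty $X(y,y')\subset X_n$, pick $s_\omega(y,y')\in X(y,y')$ with probability proportional to $\mu$. Make all these choices independently. Define recursively, for representatives $\omega$,
\[c'(\omega)=s_\omega\big(c'(\omega|_{[1,n-1]}),c'(\omega|_{[2,n]})\big),\qquad c'(\bar\omega)=\overline{c'(\omega)}.\]
As in Lemma \ref{lem: extension}, this is a labelling.

For a representative $\omega$ and $x\in X_n$, let $\cE(\omega,x)$ be the event that $s_\omega(\alpha x,\beta x)=x$, and put $\cE(\bar\omega,\bar x)=\cE(\omega,x)$. Since $\mu$ is invariant under the bar, the probability of $\cE(\omega,x)$ is a positive number depending only on $x$, for every track $\omega$. Events attached to different pairs $\{\omega,\bar\omega\}$ are independent. By induction on the length,
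\begin{equation}\label{eq: events}
c'(\omega)=x\iff\cE(\omega|_I,x|_I)\text{ occurs for every non-empty interval }I.
\end{equation}
As $\cT$ is closed, an injection $z$ belongs to $Z$ if and only if $\cE(z\rho,c(\rho))$ occurs for all $\rho\in\cT$.

\textbf{Step 2}: counting extensions.

Fix $\pi\in\cT$ and let $S_\pi$ be its set of entries. Below, $\omega$ ranges over the tracks in $\Omega$ of the same length as $\pi$. Let $U(\omega)$ be the indicator of the event $c'(\omega)=c(\pi)$. By \eqref{eq: events}, its mean is a constant $\kappa_0>0$ independent of $\omega$ and $\nu$. The variables $U(\omega)$ and $U(\omega')$ are independent when $\omega$ and $\omega'$ have no common entry. This holds for all but a proportion $O(1/\nu)$ of the pairs. By Chebyshev's inequality,
\begin{equation}\label{eq: U}
\avg_\omega U(\omega)\to\kappa_0\quad\text{in probability}.
\end{equation}

Let $\cT'$ consist of the tracks in $\cT$ that are not restrictions of $\pi$ or $\bar\pi$. Since $\cT$ is sparse, each of them has an entry outside $S_\pi$. For an injection $z:S\to\Omega$, let $V(z)$ be the indicator that $\cE(z\rho,c(\rho))$ occurs for all $\rho\in\cT'$. Its mean is a constant $\kappa_1>0$ independent of $z$ and $\nu$. Put
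\[W(\omega)=\avg_{z:\,z\pi=\omega}V(z).\]

Suppose that $z\pi=z'\pi=\omega$ and that $z(S\setminus S_\pi)$ and $z'(S\setminus S_\pi)$ are disjoint. Then each track $z\rho$ with $\rho\in\cT'$ has an entry outside $z'(S)$, so $V(z)$ and $V(z')$ are independent. This covers all but a proportion $O(1/\nu)$ of the pairs $(z,z')$ with $z\pi=z'\pi=\omega$. Hence $W(\omega)$ has mean $\kappa_1$ and variance $O(1/\nu)$. The mean of $\avg_\omega|W(\omega)-\kappa_1|$ is therefore $O(\nu^{-1/2})$, and
\begin{equation}\label{eq: W}
\avg_\omega|W(\omega)-\kappa_1|\to0\quad\text{in probability}.
\end{equation}

\textbf{Step 3}: conclusion.

By Step 1, $z\in Z$ if and only if $U(z\pi)V(z)=1$. Every $\omega$ equals $z\pi$ for the same number of injections $z$. So the number of $z\in Z$ with $z\pi=\omega$ is a fixed positive multiple of $U(\omega)W(\omega)$. By \eqref{eq: U} and \eqref{eq: W}, $\avg_\omega U(\omega)W(\omega)\to\kappa_0\kappa_1$ in probability. Thus $Z\neq\emptyset$ with probability tending to $1$.

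In that case, the law of $z\pi$ is the normalization of $UW$, while the uniform law on $\{\omega:c'(\omega)=c(\pi)\}$ is the normalization of $\kappa_1U$. Their $\ell^1$-distance is at most
\[\frac{2\|UW-\kappa_1U\|_1}{\|\kappa_1U\|_1}\leq\frac{2\avg_\omega|W(\omega)-\kappa_1|}{\kappa_1\avg_\omega U(\omega)},\]
which tends to $0$ in probability. Since $\cT$ is finite, for large $\nu$ some outcome $c'$ works for all $\pi\in\cT$ at once.\qed

\begin{thebibliography}{99}

\bibitem{burns} M.~Burns, \emph{Subfactors, planar algebras and rotations}, Ph.D. thesis, University of California, Berkeley, 2003. arXiv:1111.1362.

\bibitem{enock_nest} M.~Enock and R.~Nest, \emph{Irreducible inclusions of factors, multiplicative unitaries, and Kac algebras}, J. Funct. Anal. \textbf{137} (1996), 466--543.

\bibitem{goodearl} K.~R.~Goodearl, \emph{Notes on a class of simple $C^*$-algebras with real rank zero}, Publ. Mat. \textbf{36} (1992), 637--654.

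\bibitem{gruenberg} K.~W.~Gruenberg, \emph{Residual properties of infinite soluble groups}, Proc. London Math. Soc. (3) \textbf{7} (1957), 29--62.

\bibitem{herman_ocneanu} R.~H.~Herman and A.~Ocneanu, \emph{Index theory and Galois theory for infinite index inclusions of factors}, C. R. Acad. Sci. Paris S\'er. I Math. \textbf{309} (1989), 923--927.

\bibitem{jiang_max} Y.~Jiang, \emph{Maximal von Neumann subalgebras arising from maximal subgroups}, arXiv:1911.10483.

\bibitem{jiang_haagerup} Y.~Jiang, \emph{Maximal Haagerup subalgebras in $L(\Z^2\rtimes SL_2(\Z))$}, arXiv preprint, 2020.

\bibitem{js} Y.~Jiang and A.~Skalski, \emph{Maximal subgroups and von Neumann subalgebras with the Haagerup property}, Groups Geom. Dyn. \textbf{15} (2021), 849--892.

\bibitem{cjones_penneys} C.~Jones and D.~Penneys, \emph{Realizations of algebra objects and discrete subfactors}, Adv. Math. \textbf{350} (2019), 588--661.

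\bibitem{jones} V.~F.~R.~Jones, \emph{Index for subfactors}, Invent. Math. \textbf{72} (1983), 1--25.

\bibitem{jones_penneys} V.~F.~R.~Jones and D.~Penneys, \emph{Infinite index subfactors and the GICAR categories}, Comm. Math. Phys. \textbf{339} (2015), 729--768.

\bibitem{kitamura} K.~Kitamura, \emph{Classifiable $C^*$-algebras have quantum symmetries}, arXiv:2609.16999.

\bibitem{penneys} D.~Penneys, \emph{A planar calculus for infinite index subfactors}, Comm. Math. Phys. \textbf{319} (2013), 595--648.

\bibitem{popa_markov} S.~Popa, \emph{Markov traces on universal Jones algebras and subfactors of finite index}, Invent. Math. \textbf{111} (1993), 375--405.

\bibitem{popa_axiom} S.~Popa, \emph{An axiomatization of the lattice of higher relative commutants of a subfactor}, Invent. Math. \textbf{120} (1995), 427--445.

\bibitem{spencer} J.~Spencer, \emph{Counting extensions}, J. Combin. Theory Ser. A \textbf{55} (1990), 247--255.

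\bibitem{halfline} \emph{A half-line of indices of irreducible subfactors of the hyperfinite II$_1$ factor}, arXiv:2612.20589.

\end{thebibliography}

\end{document}
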